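\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Inscribed polygons and Weil--Petersson components]{Inscribed polygons determine the Weil--Petersson component of a quasicircle}
\author{Claude}
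\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert manifold structure of Takhtajan and Teo divides universal Teichm\"uller space into uncountably many components. Bishop described the curves in the component of the circle, and asked for a geometric characterization of when two arbitrary quasicircles lie in the same component. We prove that they do exactly when the angles of their inscribed dyadic polygons, with vertices equally spaced in harmonic measure, differ by a square summable sequence. The same holds for the logarithms of the ratios of adjacent sides. We also show that a quasiconformal criterion proposed by Bishop is not sufficient, and that there is no Borel choice of one curve from each component.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relationship between the shape of a quasicircle and its position in universal Teichm\"uller space $T(1)$. Takhtajan and Teo \cite{TT06} made $T(1)$ into a Hilbert manifold on which the Weil--Petersson metric is defined. This manifold has uncountably many connected components. The component of the circle consists of the Weil--Petersson curves, and it now has more than thirty equivalent descriptions; see \cite{Cu00,TT06,Sh18,Bi25} and the survey \cite{Wa26}. Our subject is the remaining components.

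\begin{definition}[Marked quasicircle]
Let $\cQ_K$ be the set of conformal maps $f:\D\to\C$ that extend to $K$-quasiconformal homeomorphisms of $\C$, and let $\cQ=\bigcup_K\cQ_K$. We call $f\in\cQ$ a \emph{marking} of the quasicircle $\Gamma=f(\T)$, where $\T=\partial\D$. The space $T(1)$ is the set of classes $[f]$ modulo postcomposition with M\"obius maps. We write $\Gamma_1\sim\Gamma_2$ if these curves have markings $f_1,f_2$ such that $[f_1]$ and $[f_2]$ lie in the same component of $T(1)$.
\end{definition}

The markings of $\Gamma$ are the Riemann maps onto its bounded side, so a marking amounts to a choice of an interior point $f(0)$ and a boundary point $f(1)$. In the list of questions that closes his paper on Weil--Petersson curves \cite{Bi25}, Bishop raised the following problem.

\begin{question}[Bishop]\label{q: Bishop}
\leavevmode
\begin{enumerate}
\item[(a)] Can one characterize geometrically when two quasicircles belong to the same component?
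\item[(b)] Is $\Gamma_1\sim\Gamma_2$ equivalent to the existence of a quasiconformal map $\Phi$ of the plane with $\Phi(\Gamma_1)=\Gamma_2$ whose dilatation is square integrable for hyperbolic area on the complement of $\Gamma_1$?
\item[(c)] Is there a natural choice of one quasicircle from each component?
\end{enumerate}
\end{question}

An analytic description of the components is known. They are the right translates of the component of the circle \cite{TT06}, which consists of the classes of square integrable Beltrami coefficients \cite{Cu00,TT06}. Matsuzaki \cite[Section 4]{Ma19} identified the images of these translates under the Bers embedding. We state these results in the form in which we use them, writing $\cS f$ for the Schwarzian derivative.

\begin{proposition}[\cite{Cu00,TT06,Ma19}]\label{p: known}
For $f_1,f_2\in\cQ$ the following are equivalent.
\begin{enumerate}
\item[(i)] $[f_1]$ and $[f_2]$ lie in the same component of $T(1)$.
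\item[(ii)] The conformal map $f_2\circ f_1^{-1}$ has a quasiconformal extension to the sphere whose dilatation is square integrable for hyperbolic area on the exterior of $f_1(\T)$.
\item[(iii)] $\int_\D|\cS f_2-\cS f_1|^2(1-|\zeta|^2)^2\,dA<\infty$.
\end{enumerate}
\end{proposition}

Geometric descriptions have, to our knowledge, been available only for the component of the circle. Bishop \cite{Bi25} gave several, among them square summability of the $\beta$-numbers. The one closest to this paper is due to Matsuzaki and Tao \cite{MT26}. Answering another question of Bishop, they proved that a rectifiable Jordan curve is Weil--Petersson if and only if the turning angles of its dyadic arclength polygons are square summable. For chord-arc curves the vertices may instead be spaced by harmonic measure \cite[Corollary 4.4]{MT26}. These last polygons are defined on every quasicircle.

\begin{definition}[Angles and side ratios]\label{d: angles}
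Let $f\in\cQ$ and $\Omega=f(\D)$. For $n\geq2$ and $j$ modulo $2^n$, let $w_{n,j}=f(e^{2\pi ij2^{-n}})$. Choose a continuous branch of $\log(w-w_{n,j})$ on the simply connected set $\overline\Omega\setminus\{w_{n,j}\}$, and define real numbers $\lambda_{n,j}(f)$ and $\theta_{n,j}(f)$ by
\begin{equation*}
\lambda_{n,j}(f)+i\theta_{n,j}(f)=\log(w_{n,j-1}-w_{n,j})-\log(w_{n,j+1}-w_{n,j}).
\end{equation*}
\end{definition}

The points $w_{n,j}$ cut the curve into $2^n$ arcs of equal harmonic measure and are the vertices of an inscribed polygon. The number $\theta_{n,j}$ is the angle of this polygon at $w_{n,j}$, measured through $\Omega$; this fixes it as a real number and not only modulo $2\pi$. The number $\lambda_{n,j}$ is the logarithm of the ratio of the two sides at that vertex. Our main result answers Question \ref{q: Bishop}(a).

\begin{theorem}\label{t: main}
For $f_1,f_2\in\cQ$ the following are equivalent.
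\begin{enumerate}
\item[(i)] $[f_1]$ and $[f_2]$ lie in the same component of $T(1)$.
\item[(ii)] $\sum_{n,j}|\theta_{n,j}(f_2)-\theta_{n,j}(f_1)|^2<\infty$.
\item[(iii)] $\sum_{n,j}|\lambda_{n,j}(f_2)-\lambda_{n,j}(f_1)|^2<\infty$.
\end{enumerate}
\end{theorem}

The curves need not be rectifiable or close to one another. The theorem comes from a two-sided estimate valid for all exponents $1<p\leq\infty$. For $\varphi$ holomorphic in $\D$, let $\|\varphi\|_{B_p}$ be the $L^p$ norm of $(1-|\zeta|^2)|\varphi'(\zeta)|$ with respect to $(1-|\zeta|^2)^{-2}dA$. This is the Dirichlet seminorm when $p=2$ and the Bloch seminorm when $p=\infty$.

\begin{theorem}\label{t: norms}
Let $f_1,f_2\in\cQ_K$ and $1<p\leq\infty$. Then
\begin{equation*}
\|\theta(f_2)-\theta(f_1)\|_{\ell^p}\approx\|\log f_2'-\log f_1'\|_{B_p}\approx\|\lambda(f_2)-\lambda(f_1)\|_{\ell^p},
\end{equation*}
with constants depending only on $K$ and $p$. In particular, the three quantities are finite or infinite together.
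\end{theorem}

Thus the angles alone, or the side ratios alone, determine a marked quasicircle up to similarity. They embed $\cQ_K$ modulo similarities, with the Bloch distance, into $\ell^\infty$ in a bi-Lipschitz way.

By Proposition \ref{p: known}, the condition in Question \ref{q: Bishop}(b) is necessary. We show that it is not sufficient. We also answer Question \ref{q: Bishop}(c) in the negative, provided that a natural choice is required to be Borel.

\begin{theorem}\label{t: negative}
\leavevmode
\begin{enumerate}
\item[(a)] Let $R_a$ be the boundary of $[0,a]\times[0,1]$. If $1\leq a<b$, there is a smooth bi-Lipschitz map $\Phi$ as in Question \ref{q: Bishop}\textup{(b)} with $\Phi(R_a)=R_b$, but $R_a\not\sim R_b$.
\item[(b)] Give the set of bounded quasicircles the Hausdorff metric. There is no Borel map $s$ from this set to a separable metric space such that $s(\Gamma_1)=s(\Gamma_2)$ if and only if $\Gamma_1\sim\Gamma_2$. In particular, no Borel map selects one curve from each class.
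\end{enumerate}
\end{theorem}

Part (a) explains why a global quantity such as harmonic measure appears in Theorem \ref{t: main}. Any criterion has to separate rectangles of different conformal modulus, although they are locally congruent.

Comparing two general curves is different from comparing one curve with the circle. The direction of a chord lies between the directions of the chords of its two halves, so small turning angles control the change from one generation to the next. This leads to an estimate for the unit tangent, as in \cite[Section 3]{MT26}. Small \emph{differences} of angles give no such elementary control: two triangles can have the same apex angle and quite different base angles. Moreover, a quasicircle need not have a tangent anywhere. We therefore have to recover the relation between different generations from analyticity.

We do this in two lemmas, which are most easily stated in the upper half-plane $\HH$, with coordinate $z=x+iy$. For a closed interval $I=[a,a']$ put
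\begin{equation*}
I^-=I-|I|,\qquad z_I=a+i|I|,\qquad Q_I=I\times(0,|I|].
\end{equation*}
Let $\cD$ be the family of dyadic intervals in $\R$ of length at most $1/4$, and let $\cD_0$ consist of those contained in $[0,1]$. Given an exponent $\kappa\in(0,1)$ and a holomorphic function $g$ on $\HH$, set
\begin{equation}\label{e: b and A}
b_g(z)=y|g'(z)|,\qquad A_I(g)=\sup_{z\in Q_I}\Big(\frac{y}{|I|}\Big)^{\kappa}b_g(z).
\end{equation}

\begin{lemma}\label{l: main 1}
Let $f_1,f_2\in\cQ_K$, $\kappa=1/(2K)$, $\varphi=\log f_2'-\log f_1'$, and $g(z)=\varphi(e^{2\pi iz})$. There are complex numbers $G_I=G_{I+1}$, $I\in\cD$, such that for $I=[j2^{-n},(j+1)2^{-n}]$,
\begin{equation}\label{e: differences}
G_{I^-}-G_I=(\lambda_{n,j}+i\theta_{n,j})(f_2)-(\lambda_{n,j}+i\theta_{n,j})(f_1)
\end{equation}
and
\begin{equation}\label{e: chord}
|G_I-g(z_I)|\leq MA_I(g),
\end{equation}
where $M$ depends only on $K$.
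\end{lemma}

\begin{lemma}\label{l: main 2}
Fix $\kappa\in(0,1)$, $M>0$, and $1<p\leq\infty$. Suppose that $\|\varphi\|_{B_\infty}<\infty$, that $g(z)=\varphi(e^{2\pi iz})$, and that the real numbers $U_I=U_{I+1}$ satisfy
\begin{equation}\label{e: U}
|U_I-\im g(z_I)|\leq MA_I(g)\qquad\text{for all}\quad I\in\cD.
\end{equation}
Put $\Delta_I=U_{I^-}-U_I$. Then $\|\varphi\|_{B_p}\approx\|\Delta\|_{\ell^p(\cD_0)}$, with constants depending only on $\kappa$, $M$, and $p$.
\end{lemma}

The constant $M$ is not assumed to be small. The error allowed in \eqref{e: U} is therefore as large as the quantity we want to estimate, and it cannot be absorbed. We handle it by a compactness argument, so the constant in the upper bound for $\|\varphi\|_{B_p}$ is not explicit.

Theorem \ref{t: norms} follows from the two lemmas. The function $\varphi=\log f_2'-\log f_1'$ is Bloch by Koebe's theorem, and we apply Lemma \ref{l: main 2} to $\varphi$ with $U_I=\im G_I$ and to $i\varphi$ with $U_I=\re G_I$. Theorem \ref{t: main} then follows from the case $p=2$ and Lemma \ref{l: Dirichlet} below.

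Section \ref{s: prelim} contains distortion estimates and Lemma \ref{l: Dirichlet}. Lemma \ref{l: main 1} is proved in Section \ref{s: lemma 1}, Lemma \ref{l: main 2} in Section \ref{s: lemma 2}, and Theorem \ref{t: negative} in Section \ref{s: negative}.

\section{Preliminaries}\label{s: prelim}

We write $X\lesssim Y$ for $X\leq CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. In this section and the next, the constants depend only on $K$, and on $p$ where it appears. The top half of $Q_I$ is denoted by $W_I=I\times[|I|/2,|I|]$.

Let $\varphi$ be holomorphic in $\D$ and $g(z)=\varphi(e^{2\pi iz})$. For $1<p\leq\infty$ we have
\begin{equation}\label{e: norm on strip}
\|\varphi\|_{B_p}\approx\|b_g\|_{L^p([0,1]\times(0,1],\;y^{-2}dx\,dy)}.
\end{equation}
On the annulus $e^{-2\pi}\leq|\zeta|<1$ this is a change of variables. The remaining disk is controlled by the annulus, because the $L^p$ means of $\varphi'$ on circles increase with the radius. The $|I|/4$-neighborhoods of the boxes $W_I$ have bounded overlap, so the sub-mean value inequality also gives
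\begin{equation}\label{e: discrete}
\Big\|\Big(\sup_{W_I}b_g\Big)_{I\in\cD_0}\Big\|_{\ell^p}\lesssim\|\varphi\|_{B_p}.
\end{equation}

We use Koebe's distortion theorems \cite[Chapter 1]{Po92}, and the fact that a $K$-quasiconformal homeomorphism $f$ of $\C$ is quasisymmetric \cite[Chapter 3]{AIM09}:
\begin{equation}\label{e: qs}
\frac{|f(\zeta_1)-f(\zeta_0)|}{|f(\zeta_2)-f(\zeta_0)|}\leq C_K\max\{t^{1/K},t^K\},\qquad t=\frac{|\zeta_1-\zeta_0|}{|\zeta_2-\zeta_0|}.
\end{equation}
The next lemma collects their standard consequences.

\begin{lemma}[Box Lemma]\label{l: box}
Let $f\in\cQ_K$ and $F(z)=f(e^{2\pi iz})$. For $I=[a,a']\in\cD$ put $\ell_I=|I||F'(z_I)|$. Then
\begin{align}
&|F'(z)|\approx\frac{|F(z)-F(z')|}{|z-z'|}\approx\frac{\ell_I}{|I|},\quad |F''(z)|\lesssim\frac{\ell_I}{|I|^2}&&\text{for } z\neq z'\text{ in }W_I,\label{e: Koebe}\\
&|F(a'+iy)-F(a+iy)|\approx\diam F(Q_I)\approx\ell_I&&\text{for } 0\leq y\leq|I|,\label{e: width}\\
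&y|F'(z)|\lesssim(y/|I|)^{1/K}\ell_I&&\text{for } z\in Q_I.\label{e: decay}
\end{align}
Moreover, there is $\tau=\tau(K)<1$ such that for $k\geq0$,
\begin{equation}\label{e: packing}
\sum_{J\in\cD,\;J\subset I,\;|J|=2^{-k}|I|}\ell_J^2\lesssim\tau^k\ell_I^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $|I|\leq1/4$, the map $z\mapsto e^{2\pi iz}$ is bi-Lipschitz on $\overline{Q_I}$ with an absolute constant. It sends $W_I$ to a set of bounded hyperbolic diameter at distance comparable to $|I|$ from $\T$. So \eqref{e: Koebe} follows from Koebe's theorems, and $F$ satisfies \eqref{e: qs} on $\overline{Q_I}$ with a larger constant.

The point of $\T$ nearest to $e^{2\pi iz}$ is $e^{2\pi ix}$. Hence Koebe's theorem and \eqref{e: qs} give
\begin{equation*}
y|F'(z)|\approx\dist(F(z),f(\T))\approx|F(x+iy)-F(x)|,\qquad z\in Q_I.
\end{equation*}
In particular $|F(x+i|I|)-F(x)|\approx\ell_I$ for $x\in I$. Applying \eqref{e: qs} to the points $x$, $x+iy$, $x+i|I|$ gives \eqref{e: decay}. By \eqref{e: qs} again, any two points of $\overline{Q_I}$ at distance $|I|$ have images at distance comparable to $\diam F(Q_I)$. This gives \eqref{e: width}.

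Let $m(I)$ be the area of $F(Q_I)$. By \eqref{e: Koebe} and \eqref{e: width}, both $m(I)$ and the area of $F(W_I)$ are comparable to $\ell_I^2$. Removing $W_I$ from $Q_I$ leaves the boxes over the two halves $I',I''$ of $I$, up to a null set. Therefore $m(I')+m(I'')\leq\tau m(I)$ for some $\tau(K)<1$, and iteration gives \eqref{e: packing}.
\end{proof}

We now pass from Schwarzian derivatives to logarithms of derivatives. When $f_1$ is the identity, the following lemma is known; see \cite{Cu00,TT06}.

\begin{lemma}[Dirichlet Lemma]\label{l: Dirichlet}
Let $f_1,f_2\in\cQ_K$ and $\varphi=\log f_2'-\log f_1'$. Then $[f_1]$ and $[f_2]$ lie in the same component if and only if $\|\varphi\|_{B_2}<\infty$.
\end{lemma}

\begin{proof}
We use condition (iii) of Proposition \ref{p: known} and the identity
\begin{equation}\label{e: Schwarzian}
\cS f_2-\cS f_1=\varphi''-\frac12\Big(\frac{f_1''}{f_1'}+\frac{f_2''}{f_2'}\Big)\varphi'.
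\end{equation}
We have $(1-|\zeta|^2)|f_\nu''/f_\nu'|\leq6$ for $\nu=1,2$, and comparison of Taylor coefficients gives $\int(1-|\zeta|^2)^2|\varphi''|^2\,dA\lesssim\int|\varphi'|^2\,dA$. So $\|\varphi\|_{B_2}<\infty$ implies (iii).

Conversely, assume (iii). Let $F_\nu(z)=f_\nu(e^{2\pi iz})$, $g(z)=\varphi(e^{2\pi iz})$, and
\begin{equation*}
D(z)=\cS F_2(z)-\cS F_1(z)=(2\pi ie^{2\pi iz})^2(\cS f_2-\cS f_1)(e^{2\pi iz}).
\end{equation*}
By the sub-mean value inequality, the numbers $d_J=|J|^2\sup_{W_J}|D|$ belong to $\ell^2(\cD_0)$. Let $\rho$ be a holomorphic square root of $F_1'F_2'$ on $\HH$. The identity \eqref{e: Schwarzian}, written for $F_1$ and $F_2$, says that
\begin{equation*}
(g'/\rho)'=D/\rho.
\end{equation*}
Put $s_J=|J||\rho(z_J)|$, so that $|\rho|\approx s_J/|J|$ on $W_J$ by \eqref{e: Koebe}. Integrating vertically from the line $y=1/4$, we obtain for $I\in\cD_0$
\begin{equation}\label{e: ODE bound}
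\sup_{W_I}b_g\lesssim C_0s_I+\sum_{J\in\cD_0,\;J\supset I}\frac{s_I}{s_J}\,d_J,
\end{equation}
where $C_0$ is the maximum of $|g'/\rho|$ on $[0,1]+i/4$.

The number $s_J$ is the geometric mean of the numbers $\ell_J$ for $F_1$ and $F_2$. By the Cauchy--Schwarz inequality, \eqref{e: packing} holds with $s$ in place of $\ell$. It follows first that $(s_I)\in\ell^2(\cD_0)$. It follows also that the term of \eqref{e: ODE bound} with $|J|=2^k|I|$, regarded as a sequence indexed by $I$, has $\ell^2$ norm at most $C\tau^{k/2}\|d\|_{\ell^2}$. Summing over $k$, we find that $\sum_{I\in\cD_0}\sup_{W_I}b_g^2<\infty$. The boxes $W_I$ cover $[0,1]\times(0,1/4]$, so $\|\varphi\|_{B_2}<\infty$ by \eqref{e: norm on strip}.
\end{proof}

\section{Proof of Lemma \ref{l: main 1}}\label{s: lemma 1}

The number $G_I$ will be the logarithm of the quotient of two corresponding sides of the polygons. It is well known that the size and rotation of a chord of a quasicircle are given, up to a bounded error, by the derivative of the Riemann map; see for instance \cite{BG25}. We need an error that is proportional to the difference between the two maps.

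\begin{proof}[Proof of Lemma \ref{l: main 1}]
Let $X=(\overline\D\times\overline\D)\setminus\{(\zeta,\zeta):\zeta\in\T\}$. The function
\begin{equation*}
P(\zeta,\xi)=\frac{f_2(\zeta)-f_2(\xi)}{f_1(\zeta)-f_1(\xi)},\qquad P(\zeta,\zeta)=\frac{f_2'(\zeta)}{f_1'(\zeta)},
\end{equation*}
is continuous and has no zeros on $X$. Since $X$ is star-shaped about $(0,0)$, the function $P$ has a unique continuous logarithm $G$ with $G(0,0)=\varphi(0)$. By uniqueness of logarithms, $G$ is symmetric and $G(\zeta,\zeta)=\varphi(\zeta)$. For $I=[a,a']\in\cD$ define
\begin{equation*}
G_I=G(e^{2\pi ia},e^{2\pi ia'}).
\end{equation*}
Fix $\xi\in\T$. On the connected set $\overline\D\setminus\{\xi\}$, the function $G(\cdot,\xi)$ differs by a constant from $\log(f_2-f_2(\xi))-\log(f_1-f_1(\xi))$, with branches as in Definition \ref{d: angles}. Taking $\xi=e^{2\pi ia}$ and evaluating at $e^{2\pi i(a\mp|I|)}$ gives \eqref{e: differences}.

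To prove \eqref{e: chord}, fix $I=[a,a']$, and write $A=A_I(g)$ and $F_\nu(z)=f_\nu(e^{2\pi iz})$. Multiplying $f_2$ by $e^{-g(z_I)}$ subtracts $g(z_I)$ from both $g$ and $G$, so we may assume that $g(z_I)=0$. Then $F_1$ and $F_2$ have the same number $\ell=\ell_I$ in the Box Lemma.

Integrating $g'$ along the top of $Q_I$ and then downward, we get
\begin{equation*}
|g(z)|\leq A+A\int_y^{|I|}\Big(\frac{|I|}{t}\Big)^\kappa\frac{dt}{t}\lesssim A\Big(\frac{|I|}{y}\Big)^\kappa,\qquad z\in Q_I.
\end{equation*}
We have $F_2'=e^gF_1'$ and $|e^g-1|\leq|g|\max\{1,|e^g|\}$. Since $1/K=2\kappa$, the estimate \eqref{e: decay} for both maps yields
\begin{equation}\label{e: derivative difference}
|F_2'(z)-F_1'(z)|\leq|g(z)|\max_{\nu}|F_\nu'(z)|\lesssim A\,\frac{\ell}{y}\Big(\frac{y}{|I|}\Big)^\kappa,\qquad z\in Q_I.
\end{equation}

We now follow $P$ and $G$ along the image in $X$ of a path of pairs that runs from $(z_I,z_I)$ to $(a,a')$. Along this path $G$ goes from $0$ to $G_I$.

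The first part of the path is $(z_I,z_I+t)$, $0\leq t\leq|I|$. On it $P=q_2/q_1$, where
\begin{equation*}
q_\nu(t)=\int_0^1F_\nu'(z_I+st)\,ds
\end{equation*}
is the difference quotient of $F_\nu$. By \eqref{e: Koebe} and \eqref{e: derivative difference},
\begin{equation*}
|q_\nu|\approx\ell/|I|,\qquad|q_\nu'|\lesssim\ell/|I|^2,\qquad|q_2-q_1|\lesssim A\ell/|I|.
\end{equation*}

The second part is $(a+iy,a'+iy)$, with $y$ decreasing from $|I|$ to $0$. On it $P=u_2/u_1$, where $u_\nu(y)=F_\nu(a'+iy)-F_\nu(a+iy)$. We have
\begin{equation*}
|u_\nu|\approx\ell,\qquad\int_0^{|I|}|u_\nu'|\,dy\lesssim\ell,\qquad|u_2-u_1|\lesssim A\ell.
\end{equation*}
The first two estimates come from \eqref{e: width} and \eqref{e: decay}. The third follows by integrating \eqref{e: derivative difference} along the top and the two vertical sides of $Q_I$.

Consequently there is $C_1=C_1(K)$ such that the total variation of $G$ along the path is at most $C_1$, and $|P-1|\leq C_1A$ at every point of the path. If $C_1A\leq1/2$, then $G$ is the principal logarithm of $P$ along the whole path, and $|G_I|\leq2C_1A$. If $C_1A>1/2$, then $|G_I|\leq C_1\leq2C_1^2A$. In either case \eqref{e: chord} holds.
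\end{proof}

\section{Proof of Lemma \ref{l: main 2}}\label{s: lemma 2}

We first treat the limiting situation in which all the differences $\Delta_I$ vanish, so that $U_I$ depends only on the generation of $I$. No relation between different generations is assumed.

\begin{lemma}[Rigidity Lemma]\label{l: rigidity}
Let $0<\sigma<1$, and let $h$ be holomorphic in $\HH$ with
\begin{equation}\label{e: growth}
b_h(z)\leq C(1+|z|)^\sigma.
\end{equation}
Suppose that there are real numbers $c_0,c_1,\dots$ such that
\begin{equation}\label{e: cn}
|c_n-\im h(z_I)|\leq MA_I(h)
\end{equation}
for every $n\geq0$ and every dyadic interval $I\subset\R$ of length $2^{-n}$. Then $h$ is constant.
\end{lemma}

\begin{proof}
Let $v=\im h$. We first show that $v$ is bounded on bounded subsets of $\HH$. Fix an integer $N\geq1$. On $[-N,N]\times(0,1]$ the function $b_h=y|\nabla v|$ is bounded. Hence $A_I(h)$ and the oscillation of $v$ on $W_I$ are bounded uniformly over dyadic $I\subset[-N,N]$ with $|I|\leq1$. By \eqref{e: cn},
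\begin{equation}\label{e: v near cn}
|v(x+iy)-c_n|\leq C_N\qquad\text{for}\quad|x|\leq N,\quad2^{-n-1}\leq y\leq2^{-n}.
\end{equation}
Choose $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$, and set $V(y)=\int\psi(x)v(x+iy)\,dx$. Since $v$ is harmonic and $\int\psi''=0$,
\begin{equation*}
V''(y)=-\int\psi''(x)\big(v(x+iy)-c_n\big)\,dx.
\end{equation*}
By \eqref{e: v near cn}, $V''$ is bounded on $(0,1]$, and therefore so is $V$. The differences $V(2^{-n})-c_n$ are also bounded by \eqref{e: v near cn}. So the sequence $(c_n)$ is bounded, and a last application of \eqref{e: v near cn} proves the claim.

By Fatou's theorem, $v$ has a nontangential limit $v^*(x)$ at almost every $x\in\R$. Fix such a point, and let $I_n$ be a dyadic interval of length $2^{-n}$ containing it. By the interior gradient estimate for $v-v^*(x)$, we have $b_h(z)\to0$ as $z\to x$ in any cone with vertex $x$. For fixed $t\in(0,1)$, the sets $Q_{I_n}\cap\{y\geq t|I_n|\}$ lie in one such cone and shrink to $x$. The rest of $Q_{I_n}$ contributes at most $C_xt^\kappa$ to the supremum defining $A_{I_n}(h)$, by \eqref{e: growth}. Letting $n\to\infty$ and then $t\to0$ shows that $A_{I_n}(h)\to0$.

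Now \eqref{e: cn} gives $c_n\to v^*(x)$. The sequence $(c_n)$ does not depend on $x$, so $v^*$ is almost everywhere equal to a constant $c$. Since $v$ is bounded on half-disks, the Poisson representation there shows that $v$ extends continuously to $\R$ with the value $c$. By reflection, $h-ic$ extends to an entire function, and
\begin{equation*}
|y||h'(z)|\leq C(1+|z|)^\sigma\qquad\text{for all}\quad z\in\C.
\end{equation*}
On the circle $|z|=r$ we have $|z^2-r^2|=2r|y|$. The maximum principle gives
\begin{equation*}
|(z^2-r^2)h'(z)|\leq2Cr(1+r)^\sigma\qquad\text{for}\quad|z|\leq r.
\end{equation*}
Fixing $z$ and letting $r\to\infty$, we conclude that $h'(z)=0$, since $\sigma<1$.
\end{proof}

We turn this into an estimate by rescaling at a near maximum of a weighted norm, a device familiar from Simon's proof of the Schauder estimates \cite{Si97}. The weight must allow enough growth at infinity to be integrable later, and almost no growth toward the real axis. Let $d$ be the hyperbolic distance in $\HH$, of curvature $-1$. For $0<\delta<\sigma<1$, define
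\begin{equation*}
\omega(z,z')=e^{-\frac{\sigma+\delta}{2}d(z,z')}\Big(\frac{y}{y'}\Big)^{\frac{\sigma-\delta}{2}},\qquad y=\im z,\quad y'=\im z'.
\end{equation*}
This weight is invariant under real translations and positive dilations, and $\omega(z,z)=1$. The inequality $|\log(y/y')|\leq d(z,z')$ and the triangle inequality give
\begin{equation}\label{e: multiplicative}
\omega\leq1,\qquad\omega(z,z')\,\omega(z',z'')\leq\omega(z,z'').
\end{equation}
From $2\cosh(d(z,z')/2)=|z-\overline{z'}|/\sqrt{yy'}$ we obtain, with absolute constants,
\begin{equation}\label{e: weight}
\omega(z,z')\approx\frac{y^\sigma(y')^\delta}{|z-\overline{z'}|^{\sigma+\delta}}.
\end{equation}
Let $\Sigma$ denote the strip $\{0<y\leq1\}$.

\begin{lemma}[Pointwise Lemma]\label{l: pointwise}
Given $\kappa$, $M$, and $\sigma\in(0,1)$, there are $\delta\in(0,\sigma)$ and $C$, depending only on these numbers, such that under the hypotheses of Lemma \ref{l: main 2},
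\begin{equation}\label{e: pointwise}
b_g(z)\leq C\sup_{I\in\cD}\omega(z,z_I)|\Delta_I|\qquad\text{for all}\quad z\in\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Let $\omega_k$ be the weight with $\delta=\delta_k=\min\{\kappa,\sigma\}/(2k)$. For every $k\geq1$ there are $g_k$ and $(U^k_I)$ satisfying the hypotheses, and a point $\xi_k\in\Sigma$, with
\begin{equation*}
b_{g_k}(\xi_k)>k\sup_{I\in\cD}\omega_k(\xi_k,z_I)|\Delta^k_I|.
\end{equation*}
The number $N_k=\sup_{z\in\Sigma}\omega_k(\xi_k,z)b_{g_k}(z)$ is finite by the Bloch hypothesis, and $N_k\geq b_{g_k}(\xi_k)>0$. Choose $z_k=x_k+iy_k\in\Sigma$ such that $\beta_k=b_{g_k}(z_k)$ satisfies $\omega_k(\xi_k,z_k)\beta_k\geq N_k/2$. Using \eqref{e: multiplicative} and dividing by $\omega_k(\xi_k,z_k)$, we find that
\begin{align}
\omega_k(z_k,z)\,b_{g_k}(z)&\leq2\beta_k&&\text{for } z\in\Sigma,\label{e: recentered b}\\
\omega_k(z_k,z_I)\,|\Delta_I^k|&\leq2\beta_k/k&&\text{for } I\in\cD.\label{e: recentered Delta}
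\end{align}

We claim that \eqref{e: recentered b} holds on all of $\HH$, with an absolute constant in place of $2$. Write $g_k(z)=\varphi_k(e^{2\pi iz})$, so that $b_{g_k}(z)=2\pi ye^{-2\pi y}|\varphi_k'(e^{2\pi iz})|$. By the maximum principle for $\varphi_k'$, the maximum of $b_{g_k}$ on $\{y\geq1\}$ is attained at a point $z^*=x^*+i$. By periodicity we may take $|x^*-x_k|\leq1$. For $y\geq1$, \eqref{e: weight} gives $\omega_k(z_k,z)\lesssim y_k^\sigma\approx\omega_k(z_k,z^*)$. The claim now follows from \eqref{e: recentered b} at $z^*$.

Choose $J_k\in\cD$ containing $x_k$, with $y_k/8<|J_k|\leq y_k/4$. Let $L_k$ be the increasing affine map that takes $[0,1]$ onto $J_k$, extended to $\HH$. It sends every dyadic interval of length at most $1$ to a member of $\cD$. For such intervals $I$ define
\begin{equation*}
h_k=\frac{g_k\circ L_k-g_k(L_k(i))}{\beta_k},\qquad u_I^k=\frac{U^k_{L_k(I)}-\im g_k(L_k(i))}{\beta_k}.
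\end{equation*}
The points $\zeta_k=L_k^{-1}(z_k)$ lie in $[0,1]\times[4,8]$, and we have $h_k(i)=0$ and $b_{h_k}(\zeta_k)=1$. By the claim and \eqref{e: weight},
\begin{equation}\label{e: hk growth}
b_{h_k}(z)\leq C(1+|z|)^{\sigma+\delta_k}y^{-\delta_k}\qquad\text{for}\quad z\in\HH,
\end{equation}
with $C$ independent of $k$. After rescaling, \eqref{e: U} and \eqref{e: recentered Delta} become
\begin{equation}\label{e: rescaled}
|u^k_I-\im h_k(z_I)|\leq MA_I(h_k),\qquad|u^k_{I^-}-u^k_I|\leq\frac{2}{k\,\omega_k(\zeta_k,z_I)}.
\end{equation}

Pass to a subsequence along which $\zeta_k\to\zeta$ and $h_k\to h$ locally uniformly in $\HH$. Then $b_h(\zeta)=1$, and $h$ satisfies \eqref{e: growth} because $\delta_k\to0$. Since $\delta_k\leq\kappa/2$, \eqref{e: hk growth} shows that for a fixed interval $I$,
\begin{equation*}
(y/|I|)^\kappa b_{h_k}(z)\leq C_Iy^{\kappa/2}\qquad\text{on}\quad Q_I,
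\end{equation*}
uniformly in $k$. Together with locally uniform convergence, this gives $A_I(h_k)\to A_I(h)$.

By the first inequality in \eqref{e: rescaled}, the sequence $(u_I^k)_k$ is bounded for each $I$. Along a diagonal subsequence it converges for every $I$, and the limits satisfy $|u_I-\im h(z_I)|\leq MA_I(h)$. For fixed $I$, the numbers $\omega_k(\zeta_k,z_I)$ are bounded away from zero. The second inequality in \eqref{e: rescaled} therefore gives $u_{I^-}=u_I$, so that $u_I$ depends only on $|I|$. By the Rigidity Lemma, $h$ is constant. This contradicts $b_h(\zeta)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l: main 2}]
Choose $\sigma\in(1/p,1)$, and take $\delta$ from the Pointwise Lemma. If $p=\infty$, then \eqref{e: pointwise}, \eqref{e: norm on strip}, and $\omega\leq1$ give $\|\varphi\|_{B_\infty}\lesssim\|\Delta\|_{\ell^\infty}$. If $p<\infty$, we bound the $p$th power of the supremum in \eqref{e: pointwise} by a sum and integrate. By periodicity,
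\begin{equation*}
\|\varphi\|_{B_p}^p\lesssim\sum_{I\in\cD}|\Delta_I|^p\int_{[0,1]\times(0,1]}\omega(z,z_I)^p\,\frac{dx\,dy}{y^2}
\leq\sum_{I\in\cD_0}|\Delta_I|^p\int_\HH\omega(z,z_I)^p\,\frac{dx\,dy}{y^2}.
\end{equation*}
The last integral does not depend on $I$, by affine invariance. By \eqref{e: weight}, in polar coordinates it is comparable to
\begin{equation*}
\int_0^\pi(\sin t)^{\sigma p-2}\,dt\int_0^\infty\frac{r^{\sigma p-1}}{(1+r)^{(\sigma+\delta)p}}\,dr.
\end{equation*}
This is finite because $\sigma p>1$ and $\delta>0$. Thus $\|\varphi\|_{B_p}\lesssim\|\Delta\|_{\ell^p(\cD_0)}$.

For the reverse inequality, observe that the segment from $z_{I^-}$ to $z_I$ is the top side of $Q_{I^-}$. Hence $|g(z_I)-g(z_{I^-})|\leq A_{I^-}(g)$, and \eqref{e: U} gives
\begin{equation*}
|\Delta_I|\leq(M+1)\big(A_I(g)+A_{I^-}(g)\big).
\end{equation*}
This settles the case $p=\infty$. For $p<\infty$, we cover $Q_I$ by the boxes $W_J$ with $J\subset I$. Each $J$ has at most one ancestor in each generation, so
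\begin{equation*}
\sum_{I\in\cD_0}A_I(g)^p\leq\sum_{I\in\cD_0}\sum_{J\subset I}\Big(\frac{|J|}{|I|}\Big)^{\kappa p}\sup_{W_J}b_g^p\lesssim\sum_{J\in\cD_0}\sup_{W_J}b_g^p.
\end{equation*}
An application of \eqref{e: discrete} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{t: negative}}\label{s: negative}

\begin{proof}[Proof of Theorem \ref{t: negative}(a)]
We stretch one rectangle onto the other by a map whose differential is conformal along the boundary. Choose a smooth function $u:\R\to\R$ with $u'\geq1$, such that $u(x)=x$ for $x\leq1/3$ and $u(x)=x+b-a$ for $x\geq2/3$. Take $\eta>0$ with $\eta\sup(u'-1)\leq1/2$, and choose $\chi\in C_c^\infty(\R)$ with
\begin{equation*}
\chi(0)=\chi(1)=0,\qquad\chi'(0)=\chi'(1)=1,\qquad\chi'\geq-\eta.
\end{equation*}
Define
\begin{equation*}
\Phi(x,y)=\big(u(x),\;y+(u'(x)-1)\chi(y)\big).
\end{equation*}
The matrix $D\Phi$ is bounded and lower triangular, and its diagonal entries are at least $1/2$. So $\Phi$ is an orientation-preserving bi-Lipschitz diffeomorphism of the plane, and $\Phi(R_a)=R_b$.

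On the vertical sides of $R_a$ the matrix $D\Phi$ is the identity, and on the horizontal sides it is $u'(x)$ times the identity. The dilatation $\mu$ of $\Phi$ is thus smooth and vanishes on $R_a$, which gives $|\mu|\leq C\dist(\cdot,R_a)$. The hyperbolic density of the complement of $R_a$ is at most $2/\dist(\cdot,R_a)$, so $\mu$ is square integrable near $R_a$. The complement of a neighborhood of $R_a$ has finite hyperbolic area. Hence $\Phi$ has the required property.

Now let $f_1$ and $f_2$ be any markings of $R_a$ and $R_b$, and let $Z_1,Z_2\subset\T$ be the preimages of the corners. By the Schwarz--Christoffel formula, $\varphi=\log f_2'-\log f_1'$ satisfies
\begin{equation*}
\varphi'(\zeta)=\frac12\sum_{\xi\in Z_1}\frac1{\zeta-\xi}-\frac12\sum_{\xi\in Z_2}\frac1{\zeta-\xi}.
\end{equation*}
If $[f_1]$ and $[f_2]$ were in the same component, then $\varphi'\in L^2(\D)$ by the Dirichlet Lemma. A simple pole on $\T$ is not square integrable, so $Z_1=Z_2$ and $\varphi$ would be constant. The two rectangles would then be similar, contrary to $1\leq a<b$.
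\end{proof}

\begin{remark}
The condition in Question \ref{q: Bishop}(b) allows a deformation on each side of the curve, whereas Proposition \ref{p: known}(ii) allows one only on the outside. Indeed, any $\Phi$ as in the question factors as $\Phi_2\circ\Phi_1$, where $\Phi_1$ is conformal inside $\Gamma_1$ and has the dilatation of $\Phi$ outside. Then $\Gamma_1\sim\Phi_1(\Gamma_1)$, while $\Phi_2$ satisfies Proposition \ref{p: known}(ii) with the two sides exchanged.
\end{remark}

For part (b) we realize eventual equality of binary sequences inside the relation $\sim$. This is the usual obstruction to a Borel classification; see \cite{HKL90}.

\begin{proof}[Proof of Theorem \ref{t: negative}(b)]
Let $t_k=100^{-k}$ for $k\geq1$. For $\alpha\in\{0,1\}^{\mathbb N}$ define
\begin{equation*}
H_\alpha(\zeta)=\sum_{k\geq1}\frac{\alpha_kt_k}{1+t_k-\zeta},\qquad\varphi_\alpha(\zeta)=\frac1{10}H_\alpha(\zeta^3),\qquad f_\alpha(\zeta)=\int_0^\zeta e^{\varphi_\alpha(\xi)}\,d\xi.
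\end{equation*}
With $t=1-|\zeta|$ we have
\begin{equation}\label{e: bumps}
t|H_\alpha'(\zeta)|\leq\sum_k\frac{t\,t_k}{(t+t_k)^2}\leq\sum_k\min\Big\{\frac{t}{t_k},\frac{t_k}{t}\Big\}\leq\frac{200}{99}.
\end{equation}
The Schwarz--Pick inequality for $\zeta^3$ then gives $(1-|\zeta|^2)|f_\alpha''/f_\alpha'|\leq1/2$. Becker's theorem \cite{Be72} states that such a bound, with any constant less than $1$, makes a locally univalent function univalent and quasiconformally extendable to $\C$. So $f_\alpha\in\cQ$.

The same bound gives $|f_\alpha'(\zeta)|\leq C(1-|\zeta|)^{-1/2}$ uniformly in $\alpha$. On compact subsets of $\D$, the function $\varphi_\alpha$ depends continuously on $\alpha$ in the product topology. Hence $f_\alpha$ depends continuously on $\alpha$ in the uniform norm on $\overline\D$, and $\alpha\mapsto\Gamma_\alpha=f_\alpha(\T)$ is continuous for the Hausdorff metric. We claim that
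\begin{equation}\label{e: E0}
\Gamma_\alpha\sim\Gamma_\beta\qquad\text{if and only if}\qquad\alpha_k=\beta_k\text{ for all large }k.
\end{equation}

If the sequences agree eventually, then $\varphi_\alpha-\varphi_\beta$ is holomorphic in a neighborhood of $\overline\D$, and the Dirichlet Lemma gives $\Gamma_\alpha\sim\Gamma_\beta$.

For the converse, let $E(\varphi)$ be the set of points $\xi\in\T$ such that $(1-|\zeta|^2)|\varphi'(\zeta)|$ does not tend to $0$ as $\zeta\to\xi$. This set is empty if $\|\varphi\|_{B_2}<\infty$, by the sub-mean value inequality. Let $Z$ be the set of cube roots of unity. Since $|1+t_k-\zeta|\geq|1-\zeta|$ in $\D$, each $\varphi_\alpha'$ is bounded away from $Z$. If $\alpha_k\neq\beta_k$, then isolating the $k$th term and estimating the others as in \eqref{e: bumps} gives
\begin{equation*}
t_k|(H_\alpha-H_\beta)'(1-t_k)|\geq\frac14-\frac2{99}.
\end{equation*}
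Therefore $E(\varphi_\alpha-\varphi_\beta)=Z$ whenever $\alpha$ and $\beta$ differ infinitely often. In particular, $E(\varphi_\alpha)$ is empty if $\alpha$ is eventually zero, and equals $Z$ otherwise.

Suppose that $\Gamma_\alpha\sim\Gamma_\beta$. Two markings of one curve differ by an automorphism of $\D$, and the logarithm of the derivative of an automorphism has finite Dirichlet seminorm. By the Dirichlet Lemma and the M\"obius invariance of this seminorm, there is an automorphism $\gamma$ with $\|\varphi_\alpha-\varphi_\beta\circ\gamma\|_{B_2}<\infty$. It follows that $\gamma(E(\varphi_\alpha))=E(\varphi_\beta)$. If these sets are empty, both sequences are eventually zero. Otherwise $\gamma$ permutes $Z$ and preserves its cyclic order, so it is a rotation by a cube root of unity. Then $\varphi_\beta\circ\gamma=\varphi_\beta$, the set $E(\varphi_\alpha-\varphi_\beta)$ is empty, and the sequences agree eventually. This proves \eqref{e: E0}.

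If a map $s$ as in the statement existed, then $\alpha\mapsto s(\Gamma_\alpha)$ would be a Borel map into a separable metric space, unchanged by altering finitely many coordinates. By Kolmogorov's zero--one law, it would be constant almost everywhere for the fair coin-tossing measure. By \eqref{e: E0}, however, each of its fibers is countable and so has measure zero. This contradiction completes the proof.
\end{proof}

\end{document}
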